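\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def \a {\alpha}
\def \b {\beta}
\def \g {\gamma}
\def \d {\delta}
\def \e {\varepsilon}
\def \th {\theta}
\def \n {\nabla}
\def \p {\partial}
\def \cA {\mathcal{A}}
\def \cF {\mathcal{F}}
\def \bg {\mathbf{g}}
\def \ty {\tilde{y}}
\def \tv {\tilde{v}}
\def \rd {\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}.}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Blow-up of flocks under small forcing]{Finite time blow-up of multi-dimensional flocks under small forcing}
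\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In one dimension, smooth non-vacuous solutions of the fractional Euler alignment system of order $0<\a<2$ are global, with or without a regular external force. We show that the forced statement fails in every dimension $n\geq 2$ and for every $\a$. For any $m$ we construct a smooth flock with small velocity, and a force which is arbitrarily small in $C^m$ up to and including the blow-up time, such that the density reaches zero and the velocity gradient becomes unbounded in finite time. The singularity is a limit of thinner and lighter shear layers, each produced from the previous one by the alignment term.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Euler alignment system with an external force,
\begin{equation}\label{e:main}
\left\{
\begin{aligned}
\rho_t+\n\cdot(\rho U)&=0,\\
U_t+U\cdot\n U&=\cA+f,
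\end{aligned}\right.\qquad (z,t)\in\T^n\times\R_+,
\end{equation}
where the alignment term and the communication kernel are
\begin{equation}\label{e:A}
\cA(z)=\mathrm{p.v.}\int_{\T^n}\phi(z-z')\,(U(z')-U(z))\,\rho(z')\rd z',\qquad
\phi(z)=\sum_{k\in\Z^n}\frac{1}{|z+2\pi k|^{n+\a}},
\end{equation}
with $0<\a<2$. This is a hydrodynamic version of the Cucker--Smale model \cite{CS}. The singular kernel was introduced by Shvydkoy and Tadmor \cite{ST1,ST2,ST3} and by Do, Kiselev, Ryzhik and Tan \cite{DKRT}, who proved that in 1D all smooth solutions with positive initial density are global. Leslie \cite{L} extended the 1D theory to regular external forces.

That theory rests on the quantity $e=\n\cdot U+\int\phi(z-z')(\rho(z')-\rho(z))\rd z'$, which satisfies
\begin{equation}\label{e:e}
e_t+\n\cdot(Ue)=(\n\cdot U)^2-\tr(\n U)^2+\n\cdot f.
\end{equation}
In 1D the quadratic terms cancel. Then $e/\rho$ changes along trajectories at the rate $f_x/\rho$, while at its maximum $1/\rho$ grows at a rate no larger than $e/\rho$. So, a Lipschitz force cannot create vacuum in finite time.

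For $n\geq2$ the quadratic terms survive. Global solutions are known for nearly aligned data by Shvydkoy \cite{S}, for small data in critical Besov spaces by Danchin, Mucha, Peszek and Wr\'oblewski \cite{DMPW}, and for unidirectional flows, where the cancellation is restored, see \cite{LS,LMTX} and the recent work of Tan and Xue \cite{TX}. The singularities found for these kernels by Tan \cite{T} and by Arnaiz and Castro \cite{AC} arise from vacuum in the initial data. The basic question, discussed in \cite{S,TX}, is whether the 1D theory extends to general large data. We show that for the forced system it does not, whatever the value of $\a$.

\begin{theorem}\label{t:main}
Let $0<\a<2$, $n\geq2$, $m\in\N$ and $\d_0>0$. There exist $0<T<\d_0$, a force $f\in C^m(\T^n\times[0,T])$, and a solution $(\rho,U)\in C^\infty(\T^n\times[0,T))$ of \eqref{e:main} with $\rho>0$, such that
\[
\|f\|_{C^m(\T^n\times[0,T])}<\d_0,\qquad \sup|U|<\d_0,
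\]
and along a sequence $t_k\uparrow T$,
\[
\rho(0,t_k)\to0,\qquad |\n U(0,t_k)|\to\infty.
\]
The initial condition is a shear flow depending on one variable.
\end{theorem}

If the force is allowed to be large, there is no restriction on the initial condition.

\begin{theorem}\label{t:any}
Let $0<\a<2$, $n\geq 2$ and $m\in\N$. For any smooth initial condition with $\rho_0>0$, in particular for any flocking state, there are $T>0$ and $f\in C^m(\T^n\times[0,T])$ such that \eqref{e:main} has a smooth solution on $[0,T)$ which blows up as in Theorem~\ref{t:main}.
\end{theorem}

Thus no a priori bound on $1/\rho$ or $\n U$ which tolerates a small regular force can hold in several dimensions. We stress that the argument needs a force, and that the force depends on $m$. We do not settle the case $f=0$, nor do we obtain $f\in C^\infty$ at time $T$.

The mechanism is the following. Let $U=(u,v)$ be a thin shear layer along the $x$-axis. Its sublayers travel at different speeds, so a tiny normal force depending on $x$ displaces them by different amounts. This is the quadratic term in \eqref{e:e}. We use it to squeeze the layer almost to a line and then release it. Beforehand we open a small gap containing almost no mass. While the layer is thin, its two halves drag the fluid in the gap and impose a shear on it. After the release the gap is a new shear layer, steeper and much lighter than the old one, and it can be steered by an even smaller force.

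The general plan, an infinite sequence of layers whose errors are placed in the force, is due to C\'ordoba and Mart\'inez-Zoroa \cite{CM1,CM2}, who used it for the incompressible Euler and porous media equations. See also Alp\"oge, Buckmaster and Coiculescu \cite{ABC}. We borrow this plan, including the correction of each layer to high order. The amplification mechanism and the estimates are specific to \eqref{e:main}.

\section{Proof of the main result}

\noindent\textsc{Reductions and parameters}. Integrating $\phi$ in the last $n-2$ variables gives a multiple of the planar kernel. So, we let $n=2$ and write $z=(x,y)$, $U=(u,v)$, $\g=1+\a$. A smooth pair with $\rho>0$ satisfying the continuity equation solves \eqref{e:main} with $f=U_t+U\cdot\n U-\cA$. We will prescribe the trajectories and show that this $f$ is small in $C^m(\T^2\times[0,T))$. Replacing $m$ by $m+1$ then extends $f$ to $t=T$.

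All densities will be even in $z$, and all velocities and accelerations odd. We fix a smooth radially nonincreasing cut-off $\chi$, on $\R$ or $\R^2$, equal to $1$ on the unit ball and to $0$ outside its double. We write $\cA[\omega]$ for \eqref{e:A} with $\omega\rho$ in place of $\rho$.

Fix an integer $c=C_0m$, where $C_0$ is a large absolute constant. Step $k$ takes place on $[t_k,t_{k+1}]$, $t_0=0$. It has a radius $r=r_k$, where $r_{k+1}=\zeta r$, $\zeta=r^{1/c^3}$, and units
\[
\tau=r^{20},\qquad L=r^{30},\qquad \tfrac12r^c\leq\ell\leq2r^c,\qquad\varrho=\rho(0,t_k).
\]
The \emph{rescaled variables} are $x/L$, $y/\ell$, $\rho/\varrho$, with time measured in units of $\tau$ and shifted so that $t_k$ becomes $t=-3$. The step ends at $t=2\th$. We will keep
\begin{equation}\label{e:kappa}
r^{c^4+1}\leq\kappa\leq r^{c^4-1},\qquad\kappa=\varrho\tau\ell^{-\a}.
\end{equation}
Given a small absolute constant $a_0$ and a large even number $p$, set
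\[
\eta=\zeta^{a_0},\quad d=(\kappa/\eta)^{1/\g},\quad w=\frac1N=d^{\frac1{p+1}},\quad\lambda=\frac{r^{c^4+c}}{\kappa},\quad\e=\frac{\ell}{L}.
\]
The parameter $\th$ is defined in \eqref{e:theta} and satisfies $\th^p\approx\zeta^{c-10}$. Note that $d\leq r^{c^4/4}$, $r^{c+1}\leq\lambda\leq r^{c-1}$, and
\[
d\ll\lambda\ll\th^p\ll\zeta\ll\eta\ll w\ll\th\ll1,\qquad\e\ll\eta.
\]
We choose $p$ first, then a small $\d>0$, then $r_0$. Implicit constants may depend on $\a,m,p$, but not on $\d$, $k$, $r_0$, and $o(1)$ refers to $r_0\to0$. An \emph{exponent} denoted by $C$ never depends on $p$. In powers of $r$ and $\eta$ it is absolute, and in powers of $N$ it may depend on $\a,m$. We take $p$ so large that $N^C\leq\eta^{-1/100}$ for all the exponents that occur. We denote by $\Pi$ the mollification at scale $\eta$ by an even compactly supported kernel with many vanishing moments, their number depending only on $\a,m$.

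\step{The background} Fix a smooth even $\rho_h(y)\geq0$, not identically zero, supported in $2\leq|y|\leq\pi$, and let $R_0(y)=\phi*\rho_h$. This heavy fluid will stay nearly at rest. Until we estimate the force, $(\rho,U)$ denotes a light fluid superimposed on it, which starts with constant density and with velocity $(u_0(y),0)$ supported in $|y|\leq1$. Its particles solve
\begin{equation}\label{e:Z}
\ddot Z=-R_0(Z)\dot Z+\sum_k(\text{terms of step }k).
\end{equation}
The terms of step $k$ are supported in $t_k\leq t\leq t_{k+1}$, $|z|\leq\frac54r_k$. The \emph{$k$-th flow} is obtained by dropping all later steps. We study it up to the rescaled time $3\th$, which lies beyond $T=\lim t_k$. In the course of the induction we will check that
\begin{equation}\label{e:mass}
|U|\leq1,\qquad\int_{\T^2}\rho\leq r_0^{c^3/2},\qquad\int_{|z|\leq9r_k}\rho\leq r_k^{c^3/2}\quad(t\geq t_k).
\end{equation}
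Since $T-t_k\lesssim\tau_k\ll r_k$, the particles affected by step $k$ stay in $|z|\leq\frac32r_k$.

The light fluid left over from earlier steps adds to the damping rate $R_0$. We cancel this addition at the origin by perturbing the heavy fluid. Let $\Omega$ be a symmetric open set on which $\rho_h$ is bounded below. The map
\[
C_c^\infty(\Omega;\R^2)\ni\bg\mapsto\big(\p^\b(\phi*\n\cdot\bg)(0)\big)_{|\b|<c^2}
\]
is onto. Otherwise $P(\p)\phi$ would be locally constant on $\Omega$ for some polynomial $P\neq0$, hence constant on $\T^2\setminus\{0\}$ by analyticity. But it is singular at $0$, since $P(i\xi)|\xi|^\a$ is not a polynomial. Fix a linear right inverse which takes even jets to odd fields.

Let $\chi_i=\chi(z/3r_i)$, $\chi_{-1}=1$, and consider the shells $\rho_i=(\chi_{i-1}-\chi_i)\rho$. They are not affected by step $i$ or later steps. Using the right inverse, choose $\bg_i(z,t)$ so that $\phi*(\rho_i+\n\cdot\bg_i)$ vanishes to order $c^2$ at $z=0$, and switch it on smoothly during $[t_i,t_i+\tau_i]$. Set
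\[
\bg=\sum_i\bg_i,\qquad\Phi_k=\phi*\big((1-\chi_k)\rho+\n\cdot\bg\big).
\]
By \eqref{e:mass}, $\bg_i=O(r_i^{2c^2})$, and $\p^\b(\phi*\rho_i)=O(r_i^{2c^2-|\b|})$ for $|z|\leq2r_i$, in both cases with $m+2$ time derivatives. Here time derivatives are taken along the trajectories \eqref{e:Z}. Applying Taylor's formula to the shells which are already compensated, we obtain
\begin{equation}\label{e:Phi}
|\p_t^i\p_z^\b\Phi_k|\lesssim r_k^{c^2-|\b|},\qquad|z|\leq2r_k,\quad t\geq t_k,\quad i\leq m+2,\quad|\b|\leq2p.
\end{equation}

\step{Admissible states} Where $u_y>0$ we use $(x,u)$ as independent variables and describe the fluid by
\[
y=Y(x,u),\qquad v=V(x,u),\qquad\mu=\rho Y_u,\qquad Q=Y_x+V_u.
\]
The state at time $t_k$ is \emph{admissible} if \eqref{e:kappa} holds, $u_y>0$ in the disc $|z|<9r$, and in this disc, in the rescaled variables and with $s=Y_u$,
\begin{gather}
s(0)=1,\qquad\tfrac14\leq s\leq r^9/\ell,\label{e:A1}\\
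|\p^\b\log s|+|\p^\b\log\mu|\leq\d,\qquad|V|+|\p^\b V|+|\p^{\b}\n V|+|Y_x|+|\p^\b Y_x|\leq\d s,\label{e:A2}\\
|Q(0)|+|\p^{\b'}Q(0)|\leq\ell^{2/3},\label{e:A3}
\end{gather}
for $1\leq|\b|\leq2p$ and $|\b'|\leq p$.

To start, let $\ell=r_0^c$, choose the constant density so that $\kappa=r_0^{c^4}$, and define $u_0$ near $y=0$ by $y=r_0^{c-10}u_0+u_0^{2c+1}$. Cut $u_0$ off at a small distance independent of $r_0$, so that $|u_0|<\frac12\min\{\d_0,1\}$. Here $V=Y_x=0$, and $\log s$, $\log\mu$ vary on the scale $|u|\gtrsim r_0^{1/2}$, which is much larger than the unit $L/\tau=r_0^{10}$. So, this state is admissible.

We now describe step $k$, assuming that its initial state is admissible. We drop the index and work in the rescaled variables.

\step{A control lemma} The leading order dynamics under a normal force $F(x,t)$ is
\begin{equation}\label{e:ideal}
(\p_t+u\p_x)Y=V,\qquad(\p_t+u\p_x)V=F,\qquad(Y,V)|_{t=-3}=(u,0).
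\end{equation}
Its solution satisfies
\begin{equation}\label{e:Yu}
Y_u=1-\int_{-3}^t(t-t')^2F_x(x-(t-t')u,t')\rd t'.
\end{equation}
Let $P(x,u)$ be an even polynomial and $I\subset(-3,0)$ an interval. Prescribing finitely many moments, we find a polynomial $\cF_P(x,t)$ in $x$, even, with coefficients in $C_c^\infty(I)$ and linear in $P$, such that
\[
\int\cF_P(x+tu,t)\rd t=P(x,u).
\]
The force $-\p_x\cF_P$ adds $(P_u,-P_x)$ to $(Y,V)$ at $t=0$.

\begin{lemma}\label{l:control}
There are $\e_0,t_*>0$ and a smooth $F^0$, odd and compactly supported in $x$ and vanishing for $t\leq-2$, with the following properties. Near $(x,t)=0$ we have $F^0=B(t)x$, where $B=-\frac12(t^p)'''$. The solution of \eqref{e:ideal} with $F=F^0$ has $Y_u>0$ for $t\leq t_*$, except at $(x,u,t)=0$. At $t=0$, near the origin,
\[
(Y,V)=(\Psi_u,-\Psi_x),\qquad\Psi=\e_0(u^{p+2}+x^pu^2).
\]
\end{lemma}

\begin{proof}
Take a smooth $\Gamma$, positive for $t\neq0$, equal to $1$ for $t\leq-\frac32$ and to $t^p$ for $t\geq-1$. Let $B=-\frac12\Gamma'''$. The force $Bx$ gives $Y=\Gamma u-\frac12\Gamma'x$ and $V=\frac12(\Gamma'u-\Gamma''x)$, which vanish at $t=0$.

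Write $B=B_+-B_-$ with smooth $B_\pm\geq0$ vanishing for $t\leq-2$. Choose odd compactly supported functions $k_\pm$ such that $k_+=x$ on $[-1,1]$, $k_+'\leq1$, $k_+'\leq0$ outside $[-2,2]$, and $k_-=x$ on $[-A,A]$, $k_-'\geq-1/A$. Consider $F=B_+k_+-B_-k_-$. If the line in \eqref{e:Yu} stays in $[-A,A]$, then $Y_u\geq\Gamma(t)$. Otherwise it either misses $[-2,2]$ or has $|u|\gtrsim A$, so that $Y_u\geq1-O(1/A)$. Fix $A$ large.

Finally, add the force $-\p_x\cF_\Psi$ with $I=(-2,-1)$, cut off outside $[-A,A]$. It changes $Y_u$ by $O(\e_0)$. On the lines staying in $[-A,A]$, and for $t\geq-1$, the change is $(\Psi_{uu}-2t\Psi_{xu}+t^2\Psi_{xx})(x-tu,u)$, which is $\gtrsim\e_0|(x,u)|^p$ for small $|t|$. It remains to take $\e_0$ small.
\end{proof}

We will switch $F^0$ off during $[\th,2\th]$. Accordingly, we let
\begin{equation}\label{e:theta}
\Gamma_\th(t)=-\int_0^t(t-t')^2\chi(t'_+/\th)B(t')\rd t',\qquad\ell\,\zeta^{10}\,\Gamma_\th(2\th)=(\zeta r)^c.
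\end{equation}
The second equation defines $\th$. Note that $\Gamma_\th\approx t^p$ for $-1\leq t\leq3\th$.

\step{The reference flow} The reference flow solves
\begin{equation}\label{e:ref}
\begin{aligned}
\ddot x&=-R\dot x+\chi(2\ell y/r)\,\ell^{1/2}G,&R&=\tau R_0(\ell y)+R^\flat,\\
\ddot y&=-R\dot y+\chi(2\ell y/r)\,F,&F&=\chi(t_+/\th)F^0+F^1.
\end{aligned}
\end{equation}
Here $F^1=-\chi(x)\p_x\cF_{P_1}$ and $G=-\chi(x)\int_0^x\cF_{P_2}$, with $I=(-3,-2)$. The even polynomials $P_1,P_2$ will be chosen below, subject to
\begin{equation}\label{e:P}
\deg P_1\leq p+2,\quad P_1(0)=0,\quad|P_1|\leq\d^{1/2},\qquad\deg P_2\leq p,\quad|P_2|\leq1.
\end{equation}
For the moment we only assume that $R^\flat$ is supported in $|(x,y)|\leq\frac12$, $|t|\leq\th$, and that
\begin{equation}\label{e:Rflat}
|\p_t^i\p^\b R^\flat|\leq r^{c^2/2},\qquad i\leq m+2,\quad i+|\b|\leq2p+1.
\end{equation}

Label the particles by the value $a$ of $(x,u)$ at $t=-3$, and let $s=s(a)$. We have $|u|\leq r^{-10}$ and $\ell s\leq r^9$. So, in the unknowns $(x,u,y/s,v/s)$ the damping terms, the tangential force, and the derivatives of $\chi(2\ell y/r)$ are $O(r^8)$ in $C^{2p+1}$. (The term $R^\flat$ meets only particles with bounded labels, as we see below by first setting $R^\flat=0$.) By \eqref{e:A2} and Gr\"onwall's inequality, $(x,u)$ moves freely up to an error $O(r^8)$ in $C^{2p+1}$. The flow is therefore described by functions $Y^0,V^0,\mu^0$ of $(x,u,t)$, and for $t\leq3\th$,
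\begin{equation}\label{e:refb}
|V^0|+|\p^\b Y^0|+|\p^\b V^0|\lesssim s,\quad1\leq|\b|\leq2p+1;\qquad|\p^\b\log\mu^0|\lesssim1,\quad1\leq|\b|\leq2p.
\end{equation}
Moreover, $Y^0_u$ equals $s(1+O(\d)+o(1))$ minus an integral as in \eqref{e:Yu}. That integral is $O(1/|a|)$, since a particle with a large label either misses the support of $F$ or crosses it quickly. On bounded sets, $(Y^0,V^0)$ differs from the solution of Lemma~\ref{l:control} by $O(\d^{1/2})+o(1)$ in $C^{2p+1}$. Hence, if $\d$ is small,
\begin{equation}\label{e:far}
Y^0_u\approx s\quad\text{outside a small fixed neighborhood of }(x,u,t)=0.
\end{equation}
In particular, the particles which visit a bounded region of the $(x,y)$-plane have bounded labels and velocities.

We now define $R^\flat$. Let $\chi_*=\chi(x,y)$ in the rescaled variables. Using the flow with $R^\flat=0$, and computing the convolution in the original variables, set
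\begin{equation}\label{e:defR}
R_1=\phi*\big((\chi_k-\chi_*)\rho\big),\qquad R^\flat=\chi(2t/\th)\,\chi(4x,4y)\,\Pi\big(\tau R_1+\tau\Phi_k\big).
\end{equation}
The particles which meet the support of $R^\flat$ stay in $\{\chi_*=1\}$ for $|t|\leq3\th$. So, $R_1$ is the same for the flow with $R^\flat$.

Let us verify \eqref{e:Rflat}. For $\Phi_k$ use \eqref{e:Phi}. On $|(x,y)|\leq\frac34$ we have $R_1\lesssim r^{c^3/2}\ell^{-4}$ by \eqref{e:mass}, and each time derivative costs at most $r^{-3c}$. We claim that each rescaled space derivative, up to order $2p$, costs $O(1)$. For $y$-derivatives, and for the part of the integral with $|x'-x|\gtrsim1$, differentiate the kernel. In the remaining part $|y'-y|\gtrsim1$, and we integrate in the variables $(x'-x,u')$. Then $x$-derivatives fall on $\mu^0$, on the cut-offs and on $Y^0$. By \eqref{e:refb}, \eqref{e:far} and the slow variation of $s$,
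\[
|\p_x^jY^0|\lesssim s\lesssim1+|y'|\lesssim|y'-y|,
\]
which proves the claim. The mollification supplies one more derivative at the cost $\eta^{-1}$, and \eqref{e:Rflat} follows.

Next we choose $P_1,P_2$ so that at $t=0$,
\begin{equation}\label{e:jet}
(Y^0,V^0)=(\Psi_u,-\Psi_x)+O(|(x,u)|^{p+2}).
\end{equation}
Let $R^0=R(x,Y^0,t)$ and $D^0=\p_t+u\p_x+(\ell^{1/2}G-R^0u)\p_u$. Near the origin $D^0Y^0=V^0$ and $D^0V^0=-R^0V^0+F$. Differentiating, we find that $Q^0=Y^0_x+V^0_u$ satisfies
\begin{equation}\label{e:Q}
D^0Q^0=(uR^0_x-\ell^{1/2}G_x)Y^0_u+R^0_u(uV^0_u-V^0).
\end{equation}
The space derivatives of $R^0$ are $O(\ell)$, and $Y^0_u=1+O(\d^{1/2})+o(1)$ while $G$ acts. By \eqref{e:A3}, the $p$-jet of $Q^0$ at the origin at time $0$ is
\[
\ell^{1/2}\big(P_2+O(\d^{1/2})+o(1)\big).
\]
A pair of odd polynomials with $Y_x+V_u=0$ has the form $(P_u,-P_x)$. Extend the map $(P_u,-P_x)\mapsto P$, $P(0)=0$, linearly to all odd pairs of degree at most $p+1$. Applied to the jet of $(Y^0,V^0)$ it gives $\Psi+P_1+O(\d)+o(1)$. Both expressions are continuous in $(P_1,P_2)$. By Brouwer's theorem there is a pair satisfying \eqref{e:P} for which the first vanishes and the second equals $\Psi$. This is \eqref{e:jet}. Using \eqref{e:Q} again,
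\begin{equation}\label{e:Q0}
|\p^\b Q^0(0,t)|\lesssim\ell,\qquad|\b|\leq p,\quad0\leq t\leq3\th.
\end{equation}

Finally, we expand near the origin. We have $Y^0_u=\hat y(t)$, where the hat denotes the variation of the trajectory with $\hat x(t)=0$, $\hat u(t)=1$. Between the times $0$ and $t$ we have $\hat x(t')=(t'-t)(1+o(1))$ and $|v|\lesssim|(x,u)|^{p+1}+|t|^{p-2}|(x,u)|$. Integrate the variation of the second equation in \eqref{e:ref} from time $0$ and use \eqref{e:jet}. Since $B$ has one sign on each side of $0$, we obtain
\begin{equation}\label{e:near}
Y^0_u=(1+o(1))\big(\Gamma_\th(t)+\Psi_{uu}\big)+O\big(|(x,u,t)|^{p+1}\big).
\end{equation}
We take the neighborhood in \eqref{e:far} so small that the remainder is at most a quarter of the main term. Then $Y^0_u\approx|(x,u,t)|^p$ on bounded sets. The linear equations for $Y^0,V^0$ have data vanishing to order $p+1$ and source $O(|t|^{p-3})$. So, on bounded sets,
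\begin{equation}\label{e:refd}
|\p^\b Y^0|+|\p^\b V^0|\lesssim N^{2+|\b|}J,\qquad J=(w+|x|+|u|+|t|)^p,
\end{equation}
for $|\b|\leq2p+1$, where up to $m+2$ of the derivatives may be in time.

\step{Opening a gap} The reference flow degenerates at the origin at $t=0$, and it ignores the alignment between nearby particles. We correct both defects during $|t|\leq3\th$, working on a bounded set of labels which covers the support of $\chi_*$.

Let $\xi,\upsilon$ be the values of $x,u$ at $t=0$ in the reference flow. We define a new label $b$ by $\upsilon=\Upsilon(\xi,b)$, where $\Upsilon(\xi,0)=0$ and
\[
\nu(\xi,b):=\p_b\Upsilon=w\lambda^{\chi(\xi/w)\chi(b)}+w\,k(b)\int_0^2\big(1-\lambda^{\chi(\xi/w)\chi(b')}\big)\rd b'.
\]
Here $k\geq0$ is even, supported in $2\leq|b|\leq3$, and $\int_0^\infty k=1$. Thus $\Upsilon=wb$ for $|b|\geq3$, $|\Upsilon_\xi|\lesssim\log(1/\lambda)$, and each derivative of $\nu$ costs at most $N^2$. Since $\th\log(1/\lambda)\ll1$, we may use $(x,b)$ as coordinates, and $\nu(x,b)\approx\nu(\xi,b)$ along trajectories. We call $\{|x|\leq3w,\ |b|\leq2\}$ the \emph{core}. Outside the core $\nu\approx w$, while $\nu(0,0)=w\lambda$.

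From now on $u,v$, the height $Y$, and the mass density $\sigma\rd x\rd b$ are functions of $(x,b,t)$. The thickness is $H=Y_b$, so that $\rho=\sigma/H$. We add to the right hand sides of \eqref{e:ref} the acceleration $(h_1,h_2+h_s)$, where
\[
h_s=d\,b\,\chi\big((x,wb)/\th\big)\,\varsigma''(t),\qquad\varsigma=0\text{ for }t\leq-\th,\quad\varsigma=1\text{ for }t\geq-\th/2,
\]
and $\varsigma$ is smooth at scale $\th$. The term $h=(h_1,h_2)$ is to be found. It will be supported in $|(x,wb)|\leq\th$, $|t|\leq\th/2$. These terms do not change $R_1$. Write
\[
Y=Y^0(x,u,t)+\ty,\qquad v=V^0(x,u,t)+\tv,\qquad H=Y^0_uu_b+\ty_b.
\]
With $D=\p_t+u\p_x$ at fixed $b$, the equations become
\begin{equation}\label{e:dev}
\begin{aligned}
Du&=-Ru+h_1,\qquad D\sigma=-\sigma u_x,\\
D\ty&=\tv-Y^0_u\big(h_1-(R-R^0)u\big),\\
D\tv&=-R\tv-(R-R^0)V^0-V^0_u\big(h_1-(R-R^0)u\big)+h_2+h_s.
\end{aligned}
\end{equation}

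We write $\varphi\prec\omega$ if $|\p^\b\varphi|\lesssim N^C\omega$ for all derivatives in $(x,b,t)$ up to a high order, at most $m+2$ of them in $t$. Each estimate below loses a fixed number of space derivatives, and the number of estimates depends only on $\a,m$. So, the order we start from depends only on $\a,m$, and we may assume it is less than $p$. Note that $R-R^0$ is $\ty$ times a function $\prec\ell$. We use the weights
\[
j=w^p+t^p,\qquad W=d+w|(x,wb)|^p,\qquad\varpi=\min\Big\{1,\frac{W}{j(\min\{t,0\})}\Big\}.
\]
We have $J\approx t^p+W/w$, and $J\approx j$, $W\approx d$ in the core. Checking the core and its complement separately gives
\begin{equation}\label{e:weights}
Jd/j\lesssim W\lesssim J\nu+d,\qquad J\varpi\lesssim N(J\nu+d)\quad\text{for }t\leq w.
\end{equation}

Let $X^{(0)}$ be the flow with $h=0$. Integrating \eqref{e:dev} we find $\ty,\tv\prec d$, and $\ty_b=(1+o(1))d$ for $|(x,wb)|\leq\th/2$, $t\geq-\th/2$. Since $d\ll w\lambda$, we also have $u_b\approx\sigma\approx\nu$ and $u_b,\sigma\prec\nu$. In the rest of the domain $Y^0_u\nu\gtrsim\th^pw\lambda\gg N^Cd$. Hence $H\approx J\nu+d$ everywhere, and by \eqref{e:refd} the flow $X^{(0)}$ satisfies
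\begin{equation}\label{e:K}
H\gtrsim N^{-C}(J\nu+d),\qquad H\prec H,\quad v_b\prec H,\quad\sigma\prec\nu,\quad u,v,Y\prec1.
\end{equation}

\step{Bounds on the alignment term} Let $\cA^*=\cA[\chi_*]$ and $\psi=\chi(4t/\th)\chi(4(x,wb)/\th)$. In the rescaled variables,
\[
\cA^*=\kappa\iint K\,(U'-U)\,\chi_*'\,\sigma'\rd x'\rd b',\qquad K=\frac{\e^\g}{|E|^{2+\a}},\quad E=\big(x'-x,\ \e(Y'-Y)\big),
\]
up to a smooth kernel of size $\kappa\e^\g$ which comes from the periodization. Primes denote values at $(x',b')$. We use $[\,\cdot\,]$ for the difference between two flows.

\begin{lemma}\label{l:kernel}
If a flow satisfies \eqref{e:K}, then on the support of $\psi$,
\begin{equation}\label{e:Ab}
\cA^*_1\prec\eta d/j,\qquad\cA^*_2\prec\eta d.
\end{equation}
If two such flows satisfy $[H],[v_b]\prec\Delta H$, $[\sigma]\prec\Delta\nu$, and $[u],[v],[Y]\prec\Delta$ for some $\Delta=\Delta(t)$, then $[\cA^*]$ obeys \eqref{e:Ab} with the extra factor $\Delta$.
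\end{lemma}

\begin{proof}
In this proof we suppress factors $N^C$. Let $X=x'-x$ and $Z=b'-b$. Choose $l=N^{-C}$ so small that $H$ and $\nu$ change by bounded factors over distance $l$. The periodic remainder and the region $|X|\gtrsim l$ contribute $\kappa\e^\g\leq\eta d$.

For $|X|\lesssim l$ let $\Lambda=|Y(x,b')-Y(x,b)|=|\int_b^{b'}H|$. Since $Y\prec1$ and $\e N^C\ll1$, we have $|E|\approx|X|+\e\Lambda$. Differentiate in $(x,b,t)$ with $X,Z$ fixed. As $H\prec H$, all derivatives of $E$ are $\lesssim|E|$, and so $K\prec K$. It is therefore enough to bound the undifferentiated integrals. We use
\[
\int K\rd X\lesssim\Lambda^{-\g},\qquad\int K|E|\rd X\lesssim\e\Lambda^{-\a},\qquad\sigma\lesssim H/j,\qquad H\gtrsim d.
\]

If $|Z|\gtrsim l$, then $\Lambda\gtrsim d$. The first component is bounded by $\kappa j^{-1}\int\Lambda^{-\g}H(x,b')\rd b'\lesssim\kappa d^{-\a}/j$. For the second one, $|v'-v|\lesssim|X|+\Lambda\lesssim|E|/\e$, which gives $\kappa\int\Lambda^{-\a}\nu\rd b'\lesssim\kappa d^{-\a}$. Recall that $\kappa d^{-\a}=\eta d$.

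If $|Z|\lesssim l$, we pair $(X,Z)$ with $(-X,-Z)$. The two values of $K\sigma'$, and of its derivatives, differ by $K\nu(|X|+|Z|)$. So, for a function $\varphi\prec1$ with $\varphi_b\prec M$, the paired integrand is bounded by $K\nu(X^2+|XZ|+MZ^2)$. Here $\Lambda\approx H|Z|$, and $KX^2\lesssim\e^\g|X|^{-\a/2}(\e H|Z|)^{-\a/2}$. Since $\a<2$, this part of the integral is bounded by
\begin{equation}\label{e:diag}
\kappa\nu\,(MH^{-\g}+d^{-\a}).
\end{equation}
Taking $M=1$ for $u$ and $M=H$ for $v$ completes the proof of \eqref{e:Ab}.

For the difference, the case $\Delta\geq N^{-C}$ follows from \eqref{e:Ab}. For smaller $\Delta$ the linear interpolation between the two flows satisfies \eqref{e:K}. The derivative in the interpolation parameter is estimated like any other derivative, and it carries the factor $\Delta$.
\end{proof}

The next lemma is the source of the amplification.

\begin{lemma}\label{l:kick}
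For the flow $X^{(0)}$ there is $c_1>0$ such that for $|x|\leq4w$, $|b|\leq2$, $|t|\leq\th/2$,
\[
\p_b\cA^*_1\geq c_1\eta w^2\,\mathbf 1_{|t|\leq w}-O\big(N^C\eta(\nu+\e)\big).
\]
\end{lemma}

\begin{proof}
We split the integral smoothly as in the previous proof. The far region in $X$ and the periodic remainder contribute $\kappa\e^\g\leq\eta\e$. The part near the diagonal contributes $\eta\nu$, by \eqref{e:diag} with $M=\nu$. In the remaining part we differentiate in $b$ with $(x',b')$ fixed. When the derivative falls on $u$, or on the cut-off at $|Z|\sim l$, where $\sigma'\approx\nu$, the result is again $O(N^C\eta\nu)$. The main term is
\[
(2+\a)\,\kappa\iint\e^2H\,\frac{K}{|E|^2}\,(Y'-Y)(u'-u)\,\chi_*'\sigma'\rd x'\rd b',
\]
with the nonnegative cut-off understood. Both $Y$ and $u$ increase in $b$, so
\[
(Y'-Y)(u'-u)=\Lambda\,|u(x,b')-u(x,b)|+O(N^C|X|).
\]
After integration in $X$ the error is $\kappa\e H\Lambda^{-2-\a}N^C$, which is $O(N^C\eta\e)$ because $H\lesssim N^C\Lambda$. The rest of the integrand is nonnegative. For $|t|\leq w$ we keep only $3\leq b'\leq4$. There $\Lambda\approx d$, $u'-u\approx\sigma'\approx w$, and $H\gtrsim d$. This contributes $\gtrsim\kappa d\cdot d^{-2-\a}w^2=\eta w^2$.
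\end{proof}

\step{Solving the equation in the thin region} We iterate: $X^{(i+1)}$ is the flow with the source $h^{(i+1)}=\psi\cA^*(X^{(i)})$. Let
\[
\Theta(t)=1\quad\text{for }t\leq w,\qquad\Theta(t)=\min\{j/d,\ 1/\eta\}\quad\text{for }t>w.
\]
Suppose two sources obey \eqref{e:Ab}, and their difference obeys it with the extra factor $\Delta=A\Theta+A'$. Then the two flows satisfy
\begin{equation}\label{e:lin}
[u]\prec\eta(A+A')\varpi,\qquad[\sigma]\prec\eta(A+A')\nu,\qquad[\ty],[\tv]\prec(A+\eta A')W.
\end{equation}
To see this, subtract the equations \eqref{e:dev} and integrate along characteristics. The Gr\"onwall factors are bounded since $\th|u_x|\ll1$, and $W$, $\nu$ change by bounded factors along characteristics. For $[u]$ we use that $d/j$ increases for $t\leq0$, and that $\Theta d/j\leq1$ and $\varpi\geq w$ for $t\geq0$. For $[\ty],[\tv]$ we use \eqref{e:refd}, $Jd/j\lesssim W$, and $\Theta\leq1/\eta$. The coupling of $[\ty]$ back to $[u]$ carries the factor $\ell\ll\eta$. Higher derivatives satisfy the same equations with lower order sources.

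Taking $A=0$, $A'=1$ in \eqref{e:lin}, we see that $X^{(1)}$ differs from $X^{(0)}$ by
\[
[u]\prec\eta\varpi,\qquad[\sigma]\prec\eta\nu,\qquad[\ty],[\tv]\prec\eta W.
\]
By \eqref{e:weights}, this changes $H$ by a small relative amount if $t\leq w$, and at all times outside the core. In the core we use
\[
Du_b=-(u_x+R)u_b-uR_yH+\p_bh_1.
\]
There $\psi$ does not depend on $b$, and $\psi=1$ for $|t|\leq w$. Also $uR_yH=o(u_b)+O(d)$, and $d\ll\nu$. So, Lemma~\ref{l:kick} gives
\begin{equation}\label{e:ub}
u_b\gtrsim\nu+\eta w^3,\qquad u_b\prec\nu+\eta,\qquad\text{in the core, for }t\geq w.
\end{equation}
For these times $Y^0_u\approx j$, so $H\approx ju_b+d$ in the core. Thus $X^{(1)}$ satisfies \eqref{e:K} as well.

Now suppose two flows satisfy \eqref{e:K}, one of them satisfies \eqref{e:ub}, and
\begin{equation}\label{e:AA}
[u]\prec A\varpi,\qquad[\sigma]\prec A\nu,\qquad[\ty],[\tv]\prec A'W.
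\end{equation}
Then $[H],[v_b]\prec AJ(\varpi+|u_b|)+A'W$. By \eqref{e:weights}, and since $H\gtrsim N^{-C}(j\eta+d)$ in the core for $t\geq w$, Lemma~\ref{l:kernel} applies with $\Delta=A\Theta+A'$. Together with \eqref{e:lin}, this shows that $X^{(i+1)}$ and $X^{(i)}$ satisfy \eqref{e:AA} with
\[
A_0=A_0'=\eta,\qquad A_{i+1}=\eta(A_i+A_i'),\qquad A'_{i+1}=A_i+\eta A_i'.
\]
Hence $A_i,A_i'\lesssim\eta^{i/2}$, and $A_i\lesssim\eta^2$, $A_i'\lesssim\eta$ for $i\geq1$. The last two bounds show inductively that all the iterates satisfy \eqref{e:K} and \eqref{e:ub}.

We stop at an index $i$, depending only on $\a,m$, for which $\eta^{i/2}\leq d^{2m+4}$. We let $h=\Pi h^{(i)}$, mollifying in $(x,b)$. Since $\Pi$ has many vanishing moments, $h-h^{(i)}\prec d^{2m+6}$. One more application of \eqref{e:lin} and Lemma~\ref{l:kernel} shows that the flow with source $h$ satisfies the same bounds as the iterates, and that
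\begin{equation}\label{e:res}
h-\psi\cA^*\prec d^{2m+2}.
\end{equation}
This is the $k$-th flow. Its Jacobian is positive by \eqref{e:far}, \eqref{e:near} and \eqref{e:K}. So, it is a smooth flow of diffeomorphisms, and it has positive density.

\step{The next admissible state} At $t=2\th$ all the terms of step $k$ are switched off. By \eqref{e:ub} we have $u_b\geq\eta^2$, so the state is again a graph over $(x,u)$. Its slope is
\[
Y_u=Y^0_u+\ty_b/u_b=(1+o(1))Y^0_u.
\]
Indeed, $Y^0_u\approx J\gtrsim\th^p$, while $\ty_b/u_b$ is $O(d/\eta^2)$ in the core and $O(N^C(d+\eta W))$ outside it.

Up to order $2p+1$, each space derivative of $h$ costs at most $\eta^{-1}$. This is the purpose of the mollification: no derivatives are lost from one step to the next. Differentiating \eqref{e:dev} and using \eqref{e:refd}, we see that each derivative of $u$, $\log\sigma$, $\ty/W$ and $\tv/W$ costs at most $\eta^{-C}$. Since $u_b\geq\eta^2$, the same is true in the variables $(x,u)$. Combining this with \eqref{e:refb} and \eqref{e:far}, we obtain, throughout the disc $|z|\leq8r$ and for the orders required in \eqref{e:A2},
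\begin{equation}\label{e:new}
|\p^\b\log Y_u|+|\p^\b\log\mu|\lesssim\eta^{-C|\b|},\qquad|\p^\b V|+|\p^\b Y_x|\lesssim\eta^{-C(1+|\b|)}Y_u.
\end{equation}

Define $\ell_{k+1}=\ell\zeta^{10}Y_u(0)$. By \eqref{e:theta} and \eqref{e:near}, $\ell_{k+1}=(1+o(1))r_{k+1}^c$. In the new variables $s=Y_u/Y_u(0)$, so $s(0)=1$, and $s\geq\frac14$ by \eqref{e:near} and \eqref{e:far}. The upper bound in \eqref{e:A1} says that $Y_u\leq1/r$ in the original variables. It persists, because $Y_u$ has grown at most by a constant factor.

Each derivative in the new variables gains a factor $\zeta^{10}$ or better, and so do the ratios $V/s$ and $Y_x/s$. Since $\eta=\zeta^{a_0}$ with $a_0$ small, \eqref{e:new} implies \eqref{e:A2}. The function $Q$ is multiplied by $\zeta^{20}/Y_u(0)\leq r^{-1}$. The part of its jet due to $Q^0$ is controlled by \eqref{e:Q0}, and the part due to $\ty,\tv$ by $W(0)=d$. This gives \eqref{e:A3}. Finally, the density at the origin has been multiplied by
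\[
\frac\sigma H\approx\frac{w\lambda}{\th^pu_b}=\lambda\,r^{O(1/c^2)},
\]
where the constant in the exponent is absolute. Hence $\kappa_{k+1}=\kappa\lambda\,r^{O(1/c^2)}=r_{k+1}^{c^4}\,r^{O(1/c^2)}$, which gives \eqref{e:kappa}. The new state is admissible.

Let us check \eqref{e:mass}. In the original variables, the terms of step $i$ have components of size $O(L_i/\tau_i^2)$ and $O(\ell_i/\tau_i^2)$, and they act for a time $O(\tau_i)$. Summing, $|U|\leq\max|u_0|+O(r_0)$. The total light mass is at most $r_0^{2c^4/3}$ by \eqref{e:kappa}.

For the last bound it suffices to estimate the mass in $|z|\leq10r_k$ at time $t_k$. If $20r_k>\ell_0$, the total mass is small enough. Otherwise take the largest $i$ with $\ell_i\geq20r_k$. The steps after $i$ displace any particle from its position in the $i$-th flow by $o(L_i)$ horizontally and $o(\ell_i)$ vertically. So, in the $i$-th flow the particles in question lie in the rescaled unit disc, and they have bounded labels. Their mass is $\lesssim\varrho_iL_i\ell_i\leq\kappa_i$, which is much smaller than $r_k^{c^3/2}$ because $\ell_{i+1}<20r_k$. This closes the induction.

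\step{The force} We return to the original variables. The solution of Theorem~\ref{t:main} has density $\rho+\rho_h+\n\cdot\bg>0$ and momentum $\rho U-\p_t\bg$. It satisfies the continuity equation, and on $|y|\leq1$ it coincides with the light fluid. We show that $f=O(r_0)$ in $C^m$ on each slab $[t_k,t_{k+1}]$, uniformly in $k$.

Call a point \emph{$i$-tame} if, within distance $r_i^{3c}$ of it, each derivative of $U$ and $\log\rho$ up to order $m+2$ costs at most $r_i^{-3c}$. In the $i$-th flow all points of $|z|\leq7r_i$ at which $\psi\neq1$ are $i$-tame. This follows from \eqref{e:refb} and \eqref{e:far} for large labels. For bounded labels it follows from \eqref{e:K}, since near such points $H\gtrsim N^{-C}\th^p\lambda$. At the points where $\psi=1$, each derivative of $U$ and of the label $b$ costs at most $d^{-2}$.

At an $i$-tame point with $|z|\leq2r_i$ we have
\begin{equation}\label{e:tame}
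|\p^\b\cA[\chi_i]|\lesssim r_i^{c^3/2-Ccm}\leq r_i^{c^2},\qquad|\b|\leq m.
\end{equation}
Indeed, within distance $r_i^{3c}$ we use Taylor's formula and the bound $\rho\lesssim r_i^{c^3/2-6c}$, which follows from \eqref{e:mass} and tameness. Elsewhere we differentiate the kernel, and take time derivatives along trajectories. During step $k\geq i$ the first $m+1$ time derivatives of the trajectories are $O(r_k^{-Cm})$ in the disc $|z|\leq2r_k$, whose mass is at most $r_k^{c^3/2}$. Outside that disc they are bounded.

For $|z|\leq2r_i$ and $i\leq k$ we decompose
\[
\cA=\cA[\chi_i]+S_i-(R_0+\Phi_i)U,\qquad S_i=\phi*\big((1-\chi_i)\rho U-\p_t\bg\big).
\]
Summing over the shells gives $S_i=O(r_0)$ in $C^m$. There are three regions.

If $2r_{i+1}\leq|z|\leq2r_i$ and $i<k$, then near $z$ the solution is the $i$-th flow, the point is $i$-tame, and the acceleration is $-R_0U$. So,
\[
f=\Phi_iU-S_i-\cA[\chi_i].
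\]
By \eqref{e:Phi} the first term is $O(r_i^{c^2-m-3cm})$ in $C^m$, and the last is covered by \eqref{e:tame}.

If $|z|\geq2r_0$, the light fluid is the planar flow $u=u_0(y)e^{-R_0(y)t}$, which is $0$-tame. The damping by $\rho_h$ cancels its acceleration exactly. Every other term in $f$ contains either $\bg$ or the light density as a factor, and is $O(r_0)$ in $C^m$ by the same estimates.

Finally, let $|z|\leq2r_k$. On the support of $\psi$ we have $\cA[\chi_k]=\cA^*+S'-R_1U$, where $S'=\phi*((\chi_k-\chi_*)\rho U)$. Expressing all the terms in the original units, and writing $f_c$ for the controls $G$ and $F$ in \eqref{e:ref}, we get
\begin{align*}
f={}&f_c+(0,h_s)-S_k-\psi S'+(1-\psi)\big((\Phi_k-R^\flat)U-\cA[\chi_k]\big)\\
&+(h-\psi\cA^*)+\psi\,(R_1+\Phi_k-R^\flat)U.
\end{align*}
Each derivative of $f_c$ costs at most $r^{-30}$, so its norm is $O(r^{c/2-40-30m})$. The term $h_s$ has size at most $d^{1/2}$ and is supported at tame points. The function $S'$ obeys the bound \eqref{e:tame}, and the derivatives of $\psi$ are supported at tame points. The term with $1-\psi$ is estimated by \eqref{e:Phi}, \eqref{e:Rflat} and \eqref{e:tame}.

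Only the last two terms involve the scale $d$. The first is $\prec d^{2m+2}$ by \eqref{e:res}. So is the second, because by \eqref{e:defR} it is a mollification error of a function with $2p$ bounded derivatives. Each of $m$ derivatives costs at most $d^{-2}$, so both are $O(d)$ in $C^m$.

We have shown that $\|f\|_{C^m}=O(r_0)$, $T\lesssim r_0^{20}$, and $|U|<\d_0$, once $r_0$ is small. At time $t_k$,
\[
\rho(0,t_k)=\kappa_k\ell_k^\a/\tau_k\to0,\qquad u_y(0,t_k)=\frac{L_k}{\tau_k\ell_k}\approx r_k^{10-c}\to\infty.
\]
Theorem~\ref{t:main} is proved.

\step{Arbitrary data} For any $M>0$ the pair $(M\rho,MU)(z,Mt)$ solves \eqref{e:main} with the force $M^2f(z,Mt)$. So, we may assume that the solution $(\rho^2,U^2)$ just constructed has the same mass as $\rho_0$. Let $U^1$ be the given initial velocity, frozen in time, and let $\rho^1$ be the density it transports from $\rho_0$. Take a smooth nondecreasing $\varsigma(t)$, equal to $0$ near $t=0$ and to $1$ for $t\geq T/2$, and set
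\[
\rho=(1-\varsigma)\rho^1+\varsigma\rho^2,\qquad\rho U=(1-\varsigma)\rho^1U^1+\varsigma\rho^2U^2-\varsigma'\,\n\Delta^{-1}(\rho^2-\rho^1).
\]
This pair has positive density, satisfies the continuity equation, and attains the given data. Its force is smooth for $t<T$ and agrees with that of $(\rho^2,U^2)$ for $t\geq T/2$. This proves Theorem~\ref{t:any}.

\end{document}
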